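\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Mc}{\mathcal{M}}

\title{On the Whole Distribution of the Maximal Multiplicity\\
of Block Sizes in a Random Set Partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_n$ be the largest number of blocks of one size in a uniformly random
partition of $\{1,\dots,n\}$. Mutafchiev and Savov proved that, after
normalization and along subsequences, $M_n$ converges weakly to
$\max\{Z_1,Z_2-u\}$, with $Z_1,Z_2$ independent and standard normal. We
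determine the point probabilities $P(M_n=m)$ up to a factor $1+o(1)$, uniformly
in the whole range $1\le m\le n$. The two tails turn out to have different large
deviation speeds, $n/\log n$ and $n/\log^{3/2}n$. We also show that the distance
from the normalized $M_n$ to the family of limit laws has exact order
$1/\sqrt{\log n}$, and we compute the leading correction. A correlated normal
pair reduces the error to $O(n^{-1/2}\log^{3/4}n)$, which is the best order
possible for a continuous approximation.
\end{abstract}

\section{Introduction}

Given a partition of $[n]=\{1,\dots,n\}$, let $\mu_j$ count its blocks with
exactly $j$ elements. We call $\mu=(\mu_j)_{j\ge1}$ the profile of the
partition. A sequence of non-negative integers with $\sum_j j\mu_j=n$ is the
profile of $n!\,w(\mu)$ partitions, where
\begin{equation}\label{weight}
w(\mu)=\prod_{j\ge1}\frac1{\mu_j!\,j!^{\mu_j}}
\end{equation}
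is its weight. Summation over all profiles gives the Bell number $B_n$. If
$W=W(n)\sim\log n$ is defined by $We^W=n$, then by Moser and Wyman \cite{MW55}
\begin{equation}\label{bell}
\frac{B_n}{n!}\sim\frac{\exp(e^W-1)}{W^n\sqrt{2\pi n(W+1)}}.
\end{equation}
We write $P$ for the uniform measure on the partitions of $[n]$ and study the
maximal multiplicity
\[
M_n=\max_{j\ge1}\mu_j .
\]

Limit theorems under $P$ go back to Harper \cite{H67}, who treated the number of
blocks. Sachkov \cite{S74} proved joint asymptotic normality of finitely many
multiplicities, and DeLaurentis and Pittel \cite{DP83} described the blocks of
size near $W$. Arratia and Tavar\'e \cite{AT94} and Pittel \cite{P97} compared
the profile in total variation with independent Poisson variables of means
$\lambda_j=W^j/j!$. The largest of these means is
\[
R=\lambda_d\sim\frac{n}{\sqrt{2\pi}\log^{3/2}n},\qquad d=\lfloor W\rfloor .
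\]
Let $\vartheta_n$ be the distance from $W$ to the nearest integer, and put
\[
u_n=\frac{\vartheta_n\sqrt R}{W}\sim
\frac{\vartheta_n\sqrt n}{(2\pi)^{1/4}\log^{7/4}n}.
\]
Mutafchiev and Savov \cite[Theorem 1]{MS18} proved that, along any subsequence
with $u_n\to u\in[0,\infty]$, the variable $(M_n-R)/\sqrt R$ converges weakly
to $\max\{Z_1,Z_2-u\}$, where $Z_1,Z_2$ are independent standard normal
variables. This gives the asymptotics of $P(M_n\le m)$ for $m=R+O(\sqrt R)$,
without a rate of convergence.

At the other extreme, $M_n=1$ means that all block sizes are distinct. Such
partitions were enumerated asymptotically by Knopfmacher, Odlyzko, Pittel,
Richmond, Stark, Szekeres and Wormald \cite{K99}, who found that the usual
methods of coefficient extraction do not apply directly. We know of no
asymptotic formula for $P(M_n=m)$ for $m$ in between. In a related direction,
Culver and Weingartner \cite{CW18} counted partitions with forbidden block
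sizes, provided that these sizes are far from $W$.

Our aim is to find $P(M_n=m)$ for every $m$. This requires some notation. Fix a
function $\omega=\omega(n)\le\log n$ that tends to infinity, however slowly.
Put $(m)_i=m(m-1)\cdots(m-i+1)$ and
\[
e_m(y)=\sum_{i=0}^m\frac{y^i}{i!},\qquad
\alpha(y)=\frac{ye_m'(y)}{e_m(y)},\qquad v(y)=y\alpha'(y),\qquad
G_m(x)=\prod_{j\ge1}e_m\Big(\frac{x^j}{j!}\Big).
\]
Whenever numbers $y_j>0$ have been specified, we write $\alpha_j=\alpha(y_j)$,
$v_j=v(y_j)$ and $\beta_j=(m-y_j)/\sqrt m$. Let $\zeta_\beta$ be a standard
normal variable conditioned to be at most $\beta$ and then rescaled to mean $0$
and variance $1$. For a finite set $I$ and numbers $\tau_j\ge0$ with
$\tau=\sum_{j\in I}\tau_j<1$, we define the Gaussian integral
\begin{equation}\label{kappa}
\kappa=\frac1{\sqrt{1-\tau}}\;\Eb\exp\Big\{-\frac1{2(1-\tau)}
\Big(\sum_{j\in I}\sqrt{\tau_j}\,\zeta_{\beta_j}\Big)^2\Big\},
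\end{equation}
in which the $\zeta_{\beta_j}$ are independent. We shall always have $|I|\le2$,
and $\kappa=1$ if $I$ is empty.

Next we introduce three coefficients and their approximations, which are marked
by a star. The first is $A_j(N)=[x^N]\exp(e^x-1-x^j/j!)$. For $N>\omega$ we set
\[
A_j^*(N)=\frac{\exp(e^x-1-x^j/j!)}{x^{N+1}\sqrt{2\pi e^x}},
\qquad\text{where }x>0\text{ solves }xe^x-\frac{x^j}{(j-1)!}=N .
\]
The other two are needed only when $m<\sqrt n\log n$. Define integers
$a\sim\sqrt{2n/m}$, $t_0$, $h_0$, $D$ and $\ell$ by
\begin{equation}\label{a}
n=m\binom{a+1}2-t_0a-h_0,\quad 0\le t_0<m,\quad 0\le h_0<a,\qquad
D=\lfloor a^{0.55}\rfloor,\quad \ell=a-4D,
\end{equation}
and let
\[
L(H)=[x^H]\prod_{j\le\ell}\sum_{i=0}^m(m)_i(j!\,x^j)^i,\qquad
U(k,N)=[z^kx^N]\prod_{j>\ell}e_m\Big(\frac{zx^j}{j!}\Big).
\]
The least $N$ with $U(k,N)>0$ is $N_k=\sum_{i=1}^k(\ell+\lceil i/m\rceil)$. For
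$H>\omega$ we set
\[
L^*(H)=\sum_{i_1+2i_2=H}(m)_{i_1}(m)_{i_2}2^{i_2}
+m\sum_{h=3}^{\ell}h!\sum_{i_1+2i_2=H-h}(m)_{i_1}(m)_{i_2}2^{i_2}.
\]
For $k\ge1$ and $N>N_k$ take $y_j=zx^j/j!$, where $z,x>0$ solve
\begin{equation}\label{saddle2}
\sum_{j>\ell}\alpha_j=k,\qquad\sum_{j>\ell}j\alpha_j=N .
\end{equation}
Let $\Sigma=\sum_{j>\ell}v_j(1,j)^{\top}(1,j)$, and let $j^*>\ell$ minimize
$|\log(y_j/m)|$. For $N>N_k+\omega$ we set
\[
U^*(k,N)=\kappa\,\frac{\prod_{j>\ell}e_m(y_j)}{2\pi z^kx^N\sqrt{\det\Sigma}},
\qquad I=\{j^*\},\quad \tau_{j^*}=v_{j^*}(1,j^*)\Sigma^{-1}(1,j^*)^{\top}.
\]
In the boundary cases $N\le\omega$, $H\le\omega$ and $N-N_k\le\omega$,
respectively, a starred quantity equals the unstarred one. It is then a sum of
explicit terms whose number is bounded by a function of $\omega$ alone. Finally,
we call $(k,N)$ \emph{admissible} if
\begin{equation}\label{adm}
k\ge1,\qquad N\ge N_k,\qquad T:=N-ak+m\binom{4D}2\le ma^{4/5}.
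\end{equation}

Section \ref{sec:aux} collects estimates for Poisson and truncated Poisson
variables. The following theorem is proved in Section \ref{sec:main}. Theorem
\ref{thm:rate} and the two corollaries below are proved in Sections
\ref{sec:rate} and \ref{sec:cor}.

\begin{theorem}\label{thm:main}
As $n\to\infty$, uniformly in $1\le m\le n$,
\[
P(M_n=m)=(1+o(1))\,\frac{n!}{B_n}\,\Mc(n,m),
\]
where $\Mc(n,m)$ is given as follows.

(i) If $m\ge R+W^{1/5}\sqrt R$, then
\[
\Mc(n,m)=\sum_{1\le j\le n/m}\frac{A_j^*(n-jm)}{m!\,j!^m}.
\]

(ii) If $\sqrt n\log n\le m<R+W^{1/5}\sqrt R$, take $y_j=x^j/j!$, where $x>0$
solves $\sum_jj\alpha_j=n$, and put $b=\sum_jj^2v_j$. Then
\[
\Mc(n,m)=\kappa\,\frac{G_m(x)-G_{m-1}(x)}{x^n\sqrt{2\pi b}},
\qquad I=\{j:|y_j-m|\le m^{2/3}\},\quad\tau_j=\frac{j^2v_j}b .
\]

(iii) If $1\le m<\sqrt n\log n$, then
\[
\Mc(n,m)=\Big(\prod_{j\le\ell}\frac1{m!\,j!^m}\Big)
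\sum_{(k,N)\ \mathrm{admissible}}
L^*\Big(N+m\binom{\ell+1}2-n\Big)\,U^*(k,N).
\]
\end{theorem}

We do not estimate the term $o(1)$ in Theorem \ref{thm:main}. For the
distribution function, however, we obtain the exact rate of convergence. Let
$\Phi$ and $\varphi$ be the standard normal distribution function and density,
so that $\max\{Z_1,Z_2-u\}$ has distribution function $\Phi(t)\Phi(t+u)$. Put
$d'=d-1$ if $W-d<1/2$, and $d'=d+1$ otherwise.

\begin{theorem}\label{thm:rate}
(i) Let $(Y_d,Y_{d'})$ be a normal vector with
\[
\Eb Y_i=\lambda_i,\qquad
\operatorname{Cov}(Y_i,Y_j)=\lambda_i\mathbf 1_{\{i=j\}}
-\frac{ij\lambda_i\lambda_j}{n(W+1)} .
\]
The total variation distance between $M_n$ and the integer nearest to
$\max\{Y_d,Y_{d'}\}$ is $O(R^{-1/2})$. The Kolmogorov distance between $M_n$ and
$\max\{Y_d,Y_{d'}\}$ has exact order $R^{-1/2}$, and no continuous distribution
achieves a smaller order.

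(ii) Let $\Psi(t,s)=t\varphi(t)\Phi(s)+s\varphi(s)\Phi(t)-2\varphi(t)\varphi(s)$.
Uniformly in $t\in\Rb$,
\begin{equation}\label{expansion}
P(M_n\le R+t\sqrt R)=\Phi(t)\Phi(t+u_n)
+\frac{\Psi(t,t+u_n)}{2\sqrt{2\pi W}}+O\Big(\frac1W\Big).
\end{equation}
Moreover,
\[
\inf_{0\le u\le\infty}\ \sup_t
\big|P(M_n\le R+t\sqrt R)-\Phi(t)\Phi(t+u)\big|\asymp\frac1{\sqrt{\log n}} .
\]
\end{theorem}

The first term of \eqref{expansion} yields all three cases of the limit theorem
in \cite{MS18}. The next two statements illustrate how the formulas of Theorem
\ref{thm:main} can be evaluated.

\begin{corollary}\label{cor:ld}
Let $m\sim\gamma R$. If $\gamma>1$, then
$\log P(M_n=m)\sim-(\gamma\log\gamma-\gamma+1)R$. If $0<\gamma<1$, then
\[
\log P(M_n=m)\sim-\Big(\log\gamma+\frac{\chi^2}2
-\frac{2\gamma\chi^3}{3\sqrt{2\pi}}\Big)\frac n{\log n},
\]
where $\chi>0$ solves $\chi+\Phi(-\chi)/\varphi(\chi)=\gamma^{-1}\sqrt{\pi/2}$.
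\end{corollary}

\begin{corollary}\label{cor:fixed}
Let $m$ and $t_0$ be fixed in \eqref{a}, and let $n\to\infty$ with
$h_0/a\to\eta\in(0,1)$. The number of partitions of $[n]$ with maximal
multiplicity $m$ is asymptotic to
\[
\frac{n!\,m\,h_0!\,a!^{t_0}}{\prod_{j\le a}m!\,j!^m}\;
[z^{t_0}]\prod_{i\ge0}\Big(\sum_{l=0}^m(m)_l(z\eta^i)^l\Big)
\prod_{i\ge1}e_m(\eta^i/z).
\]
\end{corollary}

For $m=1$, the case settled in \cite{K99}, the last coefficient equals
$\prod_{i\ge1}(1-\eta^i)^{-1}$ by Jacobi's triple product identity.

Informally, the three parts of Theorem \ref{thm:main} describe three shapes of
the profile. In (i) a single size is overpopulated. In (ii) an interval of sizes
is pressed against the ceiling $m$. At most two sizes are only partly
constrained, and their non-normal fluctuations produce the factor $\kappa$. In
(iii) almost every size up to $a$ occurs exactly $m$ times, and the profile is
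so rigid that the remainder $h_0$ matters. It is absorbed by the sizes $1$ and
$2$, by the sizes near $a$, and by at most one missing block in between. This
competition is the reason why we state (iii) as a sum of positive terms.

Our proofs use the conditioning method of Fristedt \cite{F93} and of Arratia and
Tavar\'e \cite{AT94}; for its use with restricted multiplicities see also
DeSalvo and Menz \cite{DM16}. The reduction to the sizes next to $d$ in Theorem
\ref{thm:rate} follows \cite{MS18}. In (iii) we take from \cite{K99} the idea of
first finding the shape of the partition by elementary comparisons. The
additional work is to do this uniformly in $m$, and to prove a two-dimensional
local limit theorem whose limit need not be normal.

\section{Preliminaries}\label{sec:aux}

Throughout, $n$ is large, and $c,C$ are positive constants that may change from
line to line. To prove a uniform asymptotic relation it suffices to prove it
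along a subsequence of an arbitrary sequence of parameters. We therefore pass to
subsequences freely.

If $V$ is Poisson with mean $y\le t$, then
$\Pb(V\ge t)\le(y/t)\Pb(V+1\ge t)$. Markov's inequality for $e^{\theta V}$ with
$\theta=1-y/t$, together with $(1-\theta)e^\theta\le1-\theta^2/2$, gives
\begin{equation}\label{tail}
\Pb(V\ge t)\le\frac{ey}t\,e^{-(t-y)^2/(2t)} .
\end{equation}
Let $X(y)$ be a Poisson variable with parameter $y$, conditioned to be at most
$m$. It has mean $\alpha(y)$ and variance $v(y)$, and it increases
stochastically with $y$.

\begin{lemma}\label{lem:trunc}
Let $X=X(y)$, $\alpha=\alpha(y)$, $v=v(y)$ and $\beta=(m-y)/\sqrt m$. The
following hold with absolute constants.

(a) $\frac12\min\{y,m\}\le\alpha\le\min\{y,m\}$. If $y\le m$, then
$cy\le v\le y$. If $m\ge2$ and $0\le\beta\le m^{1/6}$, then
$\Pb(X=m)\asymp m^{-1/2}e^{-\beta^2/2}$.

(b) If $y>m$, then $\Pb(m-X\ge i)\le(m/y)^i$ for all integers $i\ge0$, and
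$v\ge(m-\alpha)^2/3$.

(c) $m-\alpha\le(\max\{\beta,0\}+C)\sqrt m$, and
$\Eb|X-\alpha|^q\le Cm^{q/2}\min\{y/m,m/y\}$ for $q=2,3$.

(d) If $m/10\le y\le m/2$ and $|\theta|\le\pi$, then
$|\Eb e^{i\theta X}|\le e^{-cm\theta^2}$.
\end{lemma}

\begin{proof}
(a) Direct summation gives
\begin{equation}\label{meanvar}
\alpha=y\,\Pb(X<m),\qquad v=\alpha-y(m-\alpha)\Pb(X=m).
\end{equation}
If $y\le m$, then $\Pb(X=m)\le\Pb(X=m-1)$, so $\alpha\ge y/2$. With
monotonicity, this proves the bounds on $\alpha$, and also $v\le y$. For
$y\le m$ the conditioning event has probability at least $c$. Hence every atom
of $X$ is at most $C/\sqrt y$, which forces $v\ge cy$ for large $y$. For bounded
$y$ use $v\ge\Pb(X=0)\Pb(X=1)$. The last claim is Stirling's formula.

(b) Successive point probabilities of $m-X$ have ratios at most $m/y$, which
gives the first claim. In particular $m-X$ is a mixture of uniform laws on sets
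$\{0,\dots,i\}$, whence $\Eb(m-X)^2\ge\frac43(m-\alpha)^2$.

(c) For $y\le m$, comparison with the Poisson law gives
$\Eb|X-y|^q\le C(y+y^{q/2})$. For $y\ge m$, monotonicity gives
$\Eb(m-X)^q\le Cm^{q/2}$. For $y\ge2m$, part (b) gives $\Eb(m-X)^q\le Cm/y$.

(d) For bounded $m$ use $\Pb(X=0),\Pb(X=1)\ge c$. For $m\theta^2\le c_0$, with
$c_0$ small, use Taylor's formula with (a) and (c). In the remaining case
\eqref{tail} bounds the modulus by $e^{-cm\theta^2}+Ce^{-cm}$. This is at most
$e^{-c'm\theta^2}$ if $c'$ is small and $m$ is large.
\end{proof}

Let $\zeta_\infty$ be standard normal and let $1-\zeta_{-\infty}$ be standard
exponential. For $\beta\in[-\infty,\infty]$ denote the density of $\zeta_\beta$
by $g_\beta$. It is positive near $0$ and has at most one discontinuity, at a
positive point. The explicit formula shows that these densities are uniformly
bounded, and that $g_\beta(t)\to g_{\beta'}(t')$ as $(\beta,t)\to(\beta',t')$
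whenever $g_{\beta'}$ is continuous at $t'$. The discrete counterpart is as
follows.

\begin{lemma}\label{lem:local}
Suppose that $m$ and $y$ vary so that $v\to\infty$ and
$\beta\to\beta'\in[-\infty,\infty]$. Then $\sqrt v\,\Pb(X=i)$ is uniformly
bounded, and it tends to $g_{\beta'}(t)$ whenever $(i-\alpha)/\sqrt v$ tends to
a continuity point $t$ of $g_{\beta'}$. In particular, $(X-\alpha)/\sqrt v$
converges weakly to $\zeta_{\beta'}$.
\end{lemma}

\begin{proof}
Both $y$ and $m$ tend to infinity, since $v\le\alpha$. If $\beta'>-\infty$, then
$(m-y)/\sqrt y\to\beta'$, and the conditioning event has probability tending to
$\Phi(\beta')>0$. The claim follows from the local limit theorem for the Poisson
law and the uniform integrability of $(X-y)^2/y$.

If $\beta'=-\infty$, put $\varepsilon=\log(y/m)$. Then $\varepsilon\to0$ by
Lemma \ref{lem:trunc}(b), and $\varepsilon\sqrt m\to\infty$. The probability
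$\Pb(m-X=i)$ is proportional to $e^{-\varepsilon i}(m)_i/m^i$. The factor
$(m)_i/m^i$ is at most $1$ and tends to $1$ for $i=O(1/\varepsilon)$. By
dominated convergence, $\varepsilon(m-X)$ tends to the exponential law, both
locally and with all moments.
\end{proof}

\begin{lemma}\label{lem:poisson}
Let $x\ge1$, and let $V_j$ be independent Poisson variables with means
$y_j=x^j/j!$. Suppose that a set $F$ of positive integers contains two
consecutive indices with $y_j\ge y_*\ge1$. Put $S_F=\sum_{j\in F}jV_j$ and
$b_F=\sum_{j\in F}j^2y_j$. Then, for all $N\in\Zb$,
\[
\sqrt{2\pi b_F}\,\Pb(S_F=N)=e^{-(N-\Eb S_F)^2/(2b_F)}
+O\Big(\frac x{\sqrt{b_F}}+\sqrt{b_F}\,e^{-cy_*/x^2}\Big),
\]
with absolute constants.
\end{lemma}

\begin{proof}
Since $y_j\le(ex/j)^j$, we have $\sum_{j>8x}j^3y_j=O(1)$. Hence
$\sum_{j\in F}j^3y_j\le C_0xb_F$ for some $C_0\ge1$. For
$|\theta|\le1/(C_0x)$, Taylor's formula gives
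\[
\big|\Eb e^{i\theta(S_F-\Eb S_F)}-e^{-b_F\theta^2/2}\big|
\le Cxb_F|\theta|^3e^{-b_F\theta^2/3}.
\]
The integral of this bound is $O(x/b_F)$, and so is the integral of
$e^{-b_F\theta^2/2}$ over $|\theta|>1/(C_0x)$. Write $\|\cdot\|$ for the
distance to $2\pi\Zb$. For $1/(C_0x)\le|\theta|\le\pi$, the inequality
$\|j\theta\|+\|(j+1)\theta\|\ge|\theta|$ yields
\[
|\Eb e^{i\theta S_F}|=\exp\Big(-\sum_{j\in F}y_j(1-\cos j\theta)\Big)
\le e^{-cy_*/x^2}.
\]
Fourier inversion completes the proof.
\end{proof}

If $x\to\infty$ and $F$ omits at most two indices, then $b_F\sim x^2e^x$,
because $j^2y_j=O(x^{3/2}e^x)$ for each $j$. We may then take
$y_*\asymp e^x/\sqrt x$, and the error in Lemma \ref{lem:poisson} is
$O(e^{-x/2})$. Suppose in particular that $F$ omits at most one index and that
$N=\Eb S_F$ is an integer. Applying the lemma to $F$ and to $F\setminus\{i\}$,
we get, for large $x$,
\begin{equation}\label{dom}
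\Pb(V_i=l\mid S_F=N)\le2\,\Pb(V_i=l),\qquad i\in F,\ l\ge0 .
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The theorem will follow from three propositions. The first concerns range (ii).
Take $x$, $y_j$, $b$, $I$ and $\kappa$ as in that part of the theorem. The root
$x$ is unique since $\sum_jj\alpha_j$ increases from $0$ to $\infty$, and
$x\ge W$ since $\alpha_j\le y_j$. Let $X_j=X(y_j)$ be independent, and put
$S=\sum_jjX_j$.

\begin{prop}\label{prop:mid}
Uniformly in range (ii), we have $\kappa\asymp1$,
$\Pb(\max_jX_j=m)\ge1/n$, and
\[
\Pb\big(S=n,\ \max_jX_j=m\big)\sim
\frac{\kappa}{\sqrt{2\pi b}}\,\Pb\big(\max_jX_j=m\big).
\]
\end{prop}

We divide the indices outside $I$ into $F=\{j:y_j<m-m^{2/3}\}$ and
$J=\{j:y_j>m+m^{2/3}\}$. Since $y_j\le1$ for $j\ge ex$, all elements of
$I\cup J$ are smaller than $ex$. Note also that
\begin{equation}\label{yd}
y_d\ge R\ge m-W^{1/5}\sqrt m,
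\end{equation}
so that $d\notin F$.

\begin{lemma}\label{lem:geom}
(a) We have $|I|\le2$, $m/x^2\ge c\log^2n$ and
$\sum_{j\in J}m/(y_j-m)=O(m^{1/3}\log n)$.

(b) The set $F$ contains two consecutive indices larger than $x$ with
$y_j\ge m/20$. In particular, $b_F\ge mx^2/20$.

(c) If $\max_jy_j\le2m$, then $b_F\ge cmx^{5/2}$. Otherwise at least $c\sqrt x$
indices satisfy $y_j\ge3m/2$.
\end{lemma}

\begin{proof}
(a) Suppose first that $x\ge C_1\log n$, with $C_1$ large. By Stirling's
formula, $y_j\ge n^2$ for $x/2-1\le j\le2x+1$. Hence
$n=\sum_jj\alpha_j\ge cmx^2$, and $m/x^2\ge cm^2/n\ge c\log^2n$. On either side
of this interval, $y_j$ at least halves at each step away from it. So each side
contains at most one element of $I$, and the sum over $J$ is $O(m^{1/3})$.

If $x<C_1\log n$, only the bound on $|I|$ needs proof. The second difference of
$\log y_j$ at $j$ is $-\log(1+1/j)$. If $I$ had three elements, the value of
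$\log y_j$ at the middle one would exceed the chord through the other two by at
least $c/\log n$. This is impossible, as all three values are
$\log m+O(m^{-1/3})$.

(b) Let $p$ be the first index larger than $x$ with $y_p\le m/2$. The largest
$y_j$ is $y_{\lfloor x\rfloor}$, so \eqref{yd} gives $y_{p-1}>m/2$, and hence
$p-1<ex$. Thus $y_p\ge y_{p+1}\ge\frac m2(x/(ex+2))^2\ge m/20$.

(c) For $0\le i\le3\sqrt x$ we have
$y_{\lfloor x\rfloor+i}\sim y_{\lfloor x\rfloor}e^{-i^2/(2x)}$. In the first
case use $2\sqrt x\le i\le3\sqrt x$ and \eqref{yd}. In the second use
$i\le\sqrt x/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mid}]
Let $\Ec$ be the event that $X_j=m$ for some $j\in I\cup J$. By \eqref{yd},
monotonicity and Lemma \ref{lem:trunc}(a),
\begin{equation}\label{PE}
\Pb(\Ec)\ge cm^{-1/2}\exp(-W^{2/5}/2)\ge1/n .
\end{equation}
We have $\sum_{j\in F}jy_j\le2n$, and hence $b_F=O(xn)$. By \eqref{tail},
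$\sum_{j\in F}\Pb(V_j\ge m)=O(ne^{-m^{1/3}/2})$, which is smaller than every
power of $1/n$. With errors of this size we may replace $\{\max_jX_j=m\}$ by
$\Ec$, and $X_j$ by $V_j$ for all $j\in F$. Moreover, \eqref{meanvar} gives
$\sum_{j\in F}j\alpha_j=\Eb S_F+o(1)$ and $\sum_{j\in F}j^2v_j\sim b_F$.

By Lemma \ref{lem:geom}(a),(b), the error term of Lemma \ref{lem:poisson} is
$o(1)$. Conditioning on the variables outside $F$, we obtain
\begin{equation}\label{smooth}
\sqrt{2\pi b_F}\,\Pb(S=n\mid\Ec)=\Eb\big[e^{-\Delta^2/(2b_F)}\,\big|\,\Ec\big]
+o(1),\qquad \Delta=\sum_{j\in I\cup J}j(X_j-\alpha_j).
\end{equation}
Since $\Pb(\Ec\mid X_j)$ is non-decreasing in $X_j$, we have
$\Eb[X_j\mid\Ec]\ge\alpha_j$, and therefore
\begin{equation}\label{assoc}
\Eb\big[|X_j-\alpha_j|\,\big|\,\Ec\big]\le2(m-\alpha_j).
\end{equation}
Lemmas \ref{lem:trunc}(b) and \ref{lem:geom}(a) show that
\[
\sum_{j\in J}j(m-\alpha_j)=O(xm^{1/3}\log n)=o(\sqrt{b_F}),\qquad
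\sum_{j\in J}j^2v_j=O(x^2m^{2/3}\log^2n)=o(b_F).
\]
So the indices in $J$ may be dropped from $\Delta$. Since
$\sum_{j\in I}j^2v_j=O(mx^2)=O(b_F)$, we also have $1-\tau\sim b_F/b\ge c$.
Jensen's inequality in \eqref{kappa} now gives $\kappa\asymp1$. It remains to
prove that the right side of \eqref{smooth} is $\kappa\sqrt{1-\tau}+o(1)$.

Suppose that $\max_jy_j>2m$. Then $\Pb(\Ec)\to1$ by Lemmas \ref{lem:geom}(c)
and \ref{lem:trunc}(b), so the conditioning may be dropped. Pass to a
subsequence on which $|I|$ is constant and the corresponding $\tau_j$ and
$\beta_j$ converge. For each $j\in I$, either $\tau_j\to0$, or $v_j\to\infty$
and Lemma \ref{lem:local} applies. The claim follows from \eqref{kappa}.

Suppose that $\max_jy_j\le2m$. Then $\tau\to0$ by Lemma \ref{lem:geom}(c), and
$\kappa\to1$. Let $j\in I$. If $\beta_j\le2W^{1/5}$, the left side of
\eqref{assoc} is $O(W^{1/5}\sqrt m)$ by Lemma \ref{lem:trunc}(c). If
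$\beta_j>2W^{1/5}$, note that $\Ec$ is the union of $\{X_j=m\}$ and an event
independent of $X_j$. The left side of \eqref{assoc} is thus at most
\[
\sqrt{v_j}+(m-\alpha_j)\Pb(X_j=m)/\Pb(\Ec)=O(\sqrt m),
\]
by Lemma \ref{lem:trunc}(a),(c) and \eqref{PE}. Hence the conditional mean of
$|\Delta|/\sqrt{b_F}$ is $O(W^{1/5}x^{-1/4})+o(1)=o(1)$, and the right side of
\eqref{smooth} tends to $1$.
\end{proof}

We turn to range (iii), where
\begin{equation}\label{sizes}
a\ge n^{1/5},\qquad m\le a^2\log^2n,\qquad ma\le 2n .
\end{equation}
Let $(k,N)$ be admissible with $r=N-N_k>0$. It lies between the points $(k,N_k)$
and $(k,N+1)$ of the support of $U$, and this support also has points with first
coordinates $k\pm1$. So $(k,N)$ is interior to the convex hull of the support.
The strictly convex function $\log(z^{-k}x^{-N}\prod_{j>\ell}e_m(y_j))$ of
$(\log z,\log x)$ therefore has a unique minimum, which is the solution of
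\eqref{saddle2}. Now let $X_j=X(y_j)$, $j>\ell$, be independent with these
parameters. Then
\begin{equation}\label{Urep}
U(k,N)=\frac{\prod_{j>\ell}e_m(y_j)}{z^kx^N}\,\Pi,\qquad
\Pi=\Pb\Big(\sum_{j>\ell}(1,j)X_j=(k,N)\Big).
\end{equation}

\begin{prop}\label{prop:edge}
Uniformly over admissible pairs with $r>\omega$, we have
$\Pi\sim\kappa/(2\pi\sqrt{\det\Sigma})$ and $\Pi\ge n^{-2}$. In particular,
$U(k,N)\sim U^*(k,N)$.
\end{prop}

We first locate the saddle point. Put $s=\log(a/x)$.

\begin{lemma}\label{lem:slope}
We have $s\ge ca^{-2/5}$. The slope $\log(y_{j-1}/y_j)$ is $(1+o(1))s$ for
$|j-a|\le4D$, and it is at least $s$ for $j\ge a$. Furthermore, $y_j>m$ for
$\ell<j\le a-Ca^{2/5}$, $y_j\le m/8$ for $j\ge a+Ca^{2/5}$, and
\begin{equation}\label{deep}
y_j\ge m\exp(ca^{0.15})\qquad\text{for }\ell<j\le a-D .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{saddle2} and \eqref{adm},
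\[
\sum_{\ell<j\le a}(a-j)(m-\alpha_j)+\sum_{j>a}(j-a)\alpha_j=T\le ma^{4/5}.
\]
Put $t=\lceil4a^{2/5}\rceil$. There are then $j_1\in[a-2t,a-t]$ and
$j_2\in[a+t,a+2t]$ with $m-\alpha_{j_1}\le m/16$ and $\alpha_{j_2}\le m/16$. By
Lemma \ref{lem:trunc}(a), $y_{j_1}\ge15m/16$ and $y_{j_2}\le m/8$. The slope at
$j$ equals $\log(j/x)$ and increases with $j$, so $\log(j_2/x)\ge1/(2t)$. For
$|j-a|\le4D$ we have $\log(j/x)=s+O(a^{-0.45})$. This proves the claims on $s$
and on the slopes. The others follow by starting from $j_1$ or $j_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:edge}]
We may assume that either $s\to0$ or $s\ge s_0>0$.

\emph{Case 1: $s\to0$.} Let $p>\ell$ be the first index with $y_p\le m/2$, and
put $K=\lfloor1/s\rfloor=O(a^{2/5})$. By Lemma \ref{lem:slope}, we have
$m/10\le y_j\le m/2$ for $p\le j<p+K$, and
$\min\{y_j/m,m/y_j\}\le Ce^{-s|j-p|/2}$ for all $j>\ell$. Consider
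\[
\mathbf Y=\frac1{\sqrt{mK}}\sum_{j>\ell}\Big(1,\frac{j-p}K\Big)(X_j-\alpha_j).
\]
By Lemma \ref{lem:trunc}(a),(c), the eigenvalues of its covariance matrix lie in
$[c,C]$. Each summand has second moment $O(1/K)$, and the third absolute moments
add up to $O(K^{-1/2})$. Hence $\sqrt{\det\Sigma}\asymp mK^2$, $\tau\to0$ and
$\kappa\to1$, and $\mathbf Y$ is asymptotically normal by Lyapunov's theorem.

For $|\theta_1|,|\theta_2|\le\pi$ we have
\begin{equation}\label{arcs}
\sum_{0\le i<K}\|\theta_1+i\theta_2\|^2\ge
cK\min\{1,\theta_1^2+K^2\theta_2^2\}.
\end{equation}
Indeed, if $K|\theta_2|\le|\theta_1|/2$, each term is at least $\theta_1^2/4$.
Otherwise put $l=\min\{\lfloor K/2\rfloor,\lfloor\pi/|\theta_2|\rfloor\}$, and
use for $0\le i<K-l$ the inequality
\[
\|\theta_1+i\theta_2\|+\|\theta_1+(i+l)\theta_2\|\ge\|l\theta_2\|
\ge c\min\{1,K|\theta_2|\}.
\]
By \eqref{arcs} and Lemma \ref{lem:trunc}(d), the characteristic function of
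$\sum_j(1,j-p)X_j$ has modulus at most
$\exp(-cmK\min\{1,\theta_1^2+K^2\theta_2^2\})$. In the inversion formula for
$\Pi$, the region $\theta_1^2+K^2\theta_2^2\ge1$ contributes
$O(e^{-cmK})=o(1/(mK^2))$. On the remaining region we use dominated convergence
in the variables $\sqrt{mK}(\theta_1,K\theta_2)$. We obtain
$\Pi\sim1/(2\pi\sqrt{\det\Sigma})$, which is at least $c/n$ by \eqref{sizes}.

\emph{Case 2: $s\ge s_0$.} Here constants may depend on $s_0$. We have
$y_{j+1}/y_j\le\varrho:=e^{-s_0/2}$ for all $j>\ell$. Let $p>\ell$ be the first
index with $y_p\le m$; by Lemma \ref{lem:slope}, $p=a+O(a^{2/5})$. Lemma
\ref{lem:trunc}(b) gives $\Eb(m-X_j)^2=O(\varrho^{p-j})$ for $j\le p-2$. For
every integer $i>\ell$,
\begin{equation}\label{excess}
r\le\sum_{\ell<j<i}(i-j)(m-\alpha_j)+\sum_{j>i}(j-i)\alpha_j .
\end{equation}
To see this, replace the $\alpha_j$ by the multiplicities of the $k$ blocks that
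define $N_k$. The right side decreases by exactly $r$ and stays non-negative.
Taking $i=p-1$ and $i=p$ in \eqref{excess}, and using Lemma
\ref{lem:trunc}(a),(b), we get
\[
r\le C(1+v_p),\qquad r\le C(1+v_{p+1}+\sqrt{v_{p-1}}).
\]
Let $q\in\{p-1,p+1\}$ be an index with the larger variance. Then $v_p$, $v_q$
and $m$ tend to infinity. As $y_{p+1}\le C\min\{v_p,v_q\}$, we have
\begin{equation}\label{others}
v_j\le C\varrho^{|j-p|}\min\{v_p,v_q\},\qquad j\ne p,q .
\end{equation}

The vectors $(1,p)$ and $(1,q)$ form a basis of $\Zb^2$. Let $(l_j,l_j')$ be the
coordinates of $(1,j)$ in this basis, and put
\[
\mathbf w_j=\sqrt{v_j}\Big(\frac{l_j}{\sqrt{v_p}},\frac{l_j'}{\sqrt{v_q}}\Big),
\qquad \hat X_j=\frac{X_j-\alpha_j}{\sqrt{v_j}},\qquad
\phi_j(t)=\sqrt{v_j}\,\Pb(\hat X_j=t).
\]
Solving the two constraints in \eqref{Urep} for $X_p$ and $X_q$ gives
\begin{equation}\label{pivot}
\sqrt{v_pv_q}\;\Pi=\Eb\big[\phi_p(-Y_1)\phi_q(-Y_2)\big],\qquad
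(Y_1,Y_2)=\sum_{j\ne p,q}\mathbf w_j\hat X_j .
\end{equation}
We compare this with a continuous model. Replace the $\hat X_j$ by independent
variables $\xi_j$, where $\xi_{j^*}=\zeta_{\beta_{j^*}}$ and all the others are
standard normal, and replace $\phi_j$ by the density of $\xi_j$. The expectation
in \eqref{pivot} becomes $\sqrt{v_pv_q}$ times the density at the origin of
$\sum_{j>\ell}\sqrt{v_j}\,\xi_j(1,j)$. After multiplication by $\Sigma^{-1/2}$
and a rotation, this vector has the law of
$(\sqrt\tau\,\xi_{j^*}+\sqrt{1-\tau}\,Z_1,Z_2)$. Its density at the origin is
therefore $\kappa/(2\pi\sqrt{\det\Sigma})$.

It remains to show that the two expectations have the same positive limit. By
\eqref{others}, $|\mathbf w_j|^2\le C(j-p)^2\varrho^{|j-p|}$ for $j\ne p,q$.
Note that $j^*\in\{p-1,p\}$. Pass to a subsequence on which $q-p$ and $j^*-p$
are constant, and $\mathbf w_{p+i}$ and $\beta_{p+i}$ converge for every fixed
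$i$. Let $j=p+i$ be such that either $j\in\{p,q\}$ or $\mathbf w_j$ has a
non-zero limit. Then $v_j\to\infty$. If also $j\ne j^*$, then
$|\log(y_j/m)|\ge s_0/4$, so Lemma \ref{lem:trunc}(b) forces $y_j<m$, and
$\beta_j\to+\infty$. By Lemma \ref{lem:local}, $\hat X_j$ and $\xi_j$ have the
same weak and local limits for each such $j$, including $j^*$.

Consequently $(Y_1,Y_2)$ has the same weak limit in both models. Each coordinate
of the limit is either identically zero or has a density, so it almost surely
avoids the discontinuity of the corresponding limit density. The functions
$\phi_p,\phi_q$ are uniformly bounded in both models, and hence the two
expectations have the same limit. This limit is positive, because the limit
densities are positive near $0$ and the limit vector lies in every neighborhood
of the origin with positive probability. Finally,
$\Pi\asymp(v_pv_q)^{-1/2}\ge1/m$.
\end{proof}

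Our last proposition describes the shape of a partition in range (iii). Let
$P_m=P(\,\cdot\mid M_n\le m)$. For a profile with all $\mu_j\le m$, put
$\nu_j=m-\mu_j$ for $j\le a$ and $\nu_j=\mu_j$ for $j>a$. For $j\le\ell$ we say
that the profile has $\nu_j$ \emph{holes} of size $j$. Put
\[
k=\sum_{j>\ell}\mu_j,\qquad N=\sum_{j>\ell}j\mu_j,\qquad
H=\sum_{j\le\ell}j\nu_j=N+m\binom{\ell+1}2-n .
\]
The quantity $T$ in \eqref{adm} then equals $\sum_{j>\ell}|j-a|\nu_j$.

\begin{prop}\label{prop:shape}
Uniformly in range (iii), the following hold with $P_m$-probability $1-o(1)$.

(a) The pair $(k,N)$ is admissible.

(b) $\mu_j=m$ for $\ell<j\le\ell+2D$.

(c) Either $H\le\omega$, or there is at most one hole of size at least $3$.
\end{prop}

We begin with a bound on the cost of the deviations $\nu_j$. Put
$x_0=a!^{1/a}\sim a/e$, $f(j)=\log(x_0^j/j!)$ and $\sigma=\log(a/x_0)\to1$. The
sequence $f$ is concave, $f(0)=f(a)=0$, and $f\le x_0\le a/2$. Moreover,
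\begin{equation}\label{fedge}
f(a-t)=\sigma t+\sum_{0\le i<t}\log\Big(1-\frac ia\Big)\quad(0\le t\le a),\qquad
-f(a+t)\ge\sigma t\quad(t\ge0).
\end{equation}
Since $f(\lfloor a/2\rfloor)\sim\frac a2\log2$, concavity and \eqref{fedge} give
$|f(j)|\ge\rho_j/2$ for all $j$, where $\rho_j=\min\{j,|j-a|\}$. Define
\[
Q=\sum_{j\ge1}|f(j)|\nu_j ,
\]
and note that $T\le2Q$.

\begin{lemma}\label{lem:cost}
With $P_m$-probability $1-o(1)$ we have $Q\le a+4m\log^3n$ and
$T\le ma^{4/5}$.
\end{lemma}

\begin{proof}
By \eqref{weight}, there is $w_0$, not depending on $\mu$, such that
\[
w(\mu)=w_0\,e^{-Q}\prod_{j\le a}(m)_{\nu_j}\prod_{j>a}\frac1{\nu_j!}
\le w_0\,e^{-Q}m^{\sum_j\nu_j}.
\]
Take $m$ blocks of each size up to $a$, and delete $t_0$ blocks of size $a$ and,
if $h_0>0$, one block of size $h_0$. By \eqref{a} this is a profile, and its
weight is at least $w_0e^{-f(h_0)}$. For $0<\delta<1$ we have
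\[
\sum_\mu e^{-\delta Q}m^{\sum_j\nu_j}\le
\prod_{j\ge1}\sum_{i=0}^m\big(me^{-\delta\rho_j/2}\big)^i
\le\exp(Cm\delta^{-1}\log^2n).
\]
Indeed, the $O(\delta^{-1}\log n)$ factors with $\rho_j\le4\delta^{-1}\log n$
are each at most $n^{2m}$, and every other factor is at most
$\exp(2e^{-\delta\rho_j/4})$. It follows that, for any choice of
$\delta=\delta(n)$, with probability $1-o(1)$,
\begin{equation}\label{cost}
(1-\delta)Q\le f(h_0)+m\delta^{-1}\log^3n .
\end{equation}
The choice $\delta=1/2$ proves the first claim. It also proves the second if
$m\ge3a^{1/5}$.

Let $m<3a^{1/5}$. We may then assume that $Q\le2a$ and $T\le4a$. The choice
$\delta=a^{-1/2}$ in \eqref{cost} gives
\begin{equation}\label{cost2}
Q-f(h_0)\le2m\sqrt a\log^3n .
\end{equation}
Let $\bar f$ be the $a$-periodic extension of $f$ from $\{0,\dots,a\}$ to $\Zb$.
It is subadditive: for residues with $i+j\le a$ this follows from the concavity
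of $f$, and for $i+j>a$ from that of $t\mapsto f(a-t)$. By \eqref{a},
\[
h_0\equiv\sum_{j\le a}j\nu_j-\sum_{j>a}j\nu_j\equiv H-T\pmod a ,
\]
so $f(h_0)\le\sum_{j\le\ell}f(j)\nu_j+\bar f(-T)$. For $2\le T\le4a$ we have
$\bar f(-T)\le\sigma T-T^2/(12a)$. This follows from \eqref{fedge} if $T\le a$,
and from $\bar f\le a/2$ otherwise. On the other hand, \eqref{fedge} gives
$Q\ge\sum_{j\le\ell}f(j)\nu_j+(\sigma-CD/a)T$. If $T>ma^{4/5}$, we conclude that
\[
Q-f(h_0)\ge\frac{T^2}{12a}-\frac{CDT}a\ge\frac{m^2a^{3/5}}{13},
\]
which contradicts \eqref{cost2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shape}]
We restrict attention to profiles that satisfy the bounds of Lemma
\ref{lem:cost}. Such a profile has a block of size at least $a-D$, since
otherwise $T\ge mD^2/2$. In particular $k\ge1$, and (a) follows.

For (b), condition on an admissible pair $(k,N)$. If $r=N-N_k\le\omega$, then
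(b) holds surely. Otherwise we could shrink a block of size at least $a-D$ to a
size in $(\ell,a-2D]$, and bring the total below $N_k$. If $r>\omega$, then
$(\mu_j)_{j>\ell}$ has the law of $(X_j)_{j>\ell}$ conditioned on the event in
\eqref{Urep}. By Proposition \ref{prop:edge}, \eqref{deep} and Lemma
\ref{lem:trunc}(b), the probability that (b) fails is at most
$2Dn^2\exp(-ca^{0.15})=o(1)$.

For (c) we use switchings. Suppose that a map from a set of profiles to profiles
with all $\mu_j\le m$ is at most $K$-to-one and multiplies weights by at least
$\Gamma$. Then that set has $P_m$-probability at most $K/\Gamma$. By
\eqref{weight}, deleting a block of size $i$ multiplies the weight by
$\mu_i\,i!$, and adding one divides it by $(\mu_i+1)\,i!$.

We consider only profiles that also satisfy (b). Let $h\ge j$ be the sizes of
the two largest holes, counted with multiplicity, and suppose that $j\ge3$. All
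sizes in $(h,\ell+2D]$ have multiplicity $m$. We may assume that $m$ is constant
or that $m\to\infty$. Put $h_*=\lfloor\omega^{1/3}\rfloor$ in the first case and
$h_*=\lceil m^{0.35}\rceil$ in the second.

\emph{Profiles with $j>2D$.} There is $t\in[D,2D]$ with $\mu_{j-t}>0$, since
otherwise $Q\ge cmD^2$. Take the least such $t$, and replace two blocks of sizes
$j-t$ and $h+t$ by blocks of sizes $j$ and $h$. This map is at most
$a^3$-to-one, and it multiplies the weight by at least
\[
\frac1{m^2}\prod_{i=1}^t\frac{h+i}{j-t+i}\ge\frac{(1+t/a)^t}{m^2}
\ge\frac{\exp(ca^{0.1})}{m^2}.
\]
By \eqref{sizes}, these profiles have probability $o(1)$.

\emph{Profiles with $j\le2D$ and $h\ge h_*$.} Split a block of size $h+j$ into
blocks of sizes $h$ and $j$. This multiplies the weight by at least
$\binom{h+j}j/m$. For fixed $j$ the map is injective, because in the image $h+j$
is the largest size up to $\ell+2D$ with multiplicity below $m$. These profiles
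thus have probability at most
\[
m\sum_{j\ge3}\binom{h_*+j}j^{-1}
=\frac{mh_*}{h_*-1}\binom{h_*+2}3^{-1}=O(m/h_*^3)=o(1).
\]

\emph{Profiles with $h<h_*$.} If $m$ is constant, then $H\le mh_*^2\le\omega$,
and (c) holds. If $m\to\infty$, we distinguish three possibilities.

If $\mu_1\ge m^{0.4}$, merge $h$ singletons into one block. For fixed $h$ this
map is injective and multiplies the weight by at least $\binom{\mu_1}h/m$.
Summation over $3\le h<h_*$ gives probability $O(m^{-0.2})$.

If $\mu_1<m^{0.4}$ and $\mu_2\ge m^{0.9}$, split a block of size $2$. This map
is injective and multiplies the weight by
$2\mu_2/((\mu_1+1)(\mu_1+2))\ge m^{0.1}$.

If $\mu_2<m^{0.9}$, put $t=\lceil m^{0.46}\rceil$. Then $h<2t\le\ell$ by
\eqref{sizes}, so we can split a block of size $2t$ into $t$ pairs. This map is
injective and multiplies the weight by at least
\[
\frac{(2t)!}{(4m^{0.9})^t}\ge\Big(\frac{t^2}{e^2m^{0.9}}\Big)^t\to\infty .
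\]
Each of the three possibilities has probability $o(1)$, and (c) follows.
\end{proof}

We can now assemble the three ranges.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Fix $j\le n/m$ and put $N=n-jm$. By \eqref{weight},
\[
P(\mu_j=m)=\frac{n!}{B_n}\,\frac{A_j(N)}{m!\,j!^m}.
\]
For $N>\omega$, let $x$ be as in the definition of $A_j^*(N)$, and let $F$
consist of all indices except $j$. Then $x\to\infty$, $\Eb S_F=N$, and
$A_j(N)=x^{-N}\exp(e^x-1-x^j/j!)\Pb(S_F=N)$. Lemma \ref{lem:poisson} gives
$A_j(N)\sim A_j^*(N)$, uniformly in $j$ and $N$.

We claim that, given $\mu_j=m$, all other multiplicities are below $m$ with
probability $1-o(1)$, uniformly in $j$. This is clear if $N<m$. Otherwise they
have the law of $(V_i)_{i\in F}$ given $S_F=N$. Here $x\le W$, because
$\sum_{i\ne j}i\lambda_i=n-j\lambda_j\ge N$. By \eqref{dom} and \eqref{tail},
the exceptional probability is at most
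\[
\frac{2e^{W+1}}m\,e^{-(m-R)^2/(2m)}=O\big(\sqrt W\,e^{-W^{2/5}/3}\big)=o(1).
\]
Hence $P(M_n=m)=(1+o(1))\sum_jP(\mu_j=m)$, as required.

(ii) By \eqref{weight}, in the notation of Proposition \ref{prop:mid},
\[
\frac{B_n}{n!}P(M_n=m)=\frac{G_m(x)}{x^n}\,\Pb\big(S=n,\ \max_jX_j=m\big),\qquad
\Pb\big(\max_jX_j=m\big)=1-\frac{G_{m-1}(x)}{G_m(x)} .
\]
It remains to apply that proposition.

(iii) Proposition \ref{prop:shape}(b) gives $P(M_n=m)\sim P(M_n\le m)$. For
$H>\omega$, the sum $L^*(H)$ consists exactly of those terms of $L(H)$ that have
at most one hole of size at least $3$. So the profiles that satisfy (a) and (c)
of Proposition \ref{prop:shape} have total weight
\[
\Big(\prod_{j\le\ell}\frac1{m!\,j!^m}\Big)\sum_{(k,N)\ \mathrm{admissible}}
L^*\Big(N+m\binom{\ell+1}2-n\Big)\,U(k,N).
\]
By that proposition, this weight is asymptotic to $\frac{B_n}{n!}P(M_n\le m)$.
All terms are non-negative, so Proposition \ref{prop:edge} allows us to replace
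$U$ by $U^*$.
\end{proof}

\section{Proof of Theorem \ref{thm:rate}}\label{sec:rate}

We use Lemma \ref{lem:poisson} with $x=W$. By \eqref{weight}, the profile has
the law of $(V_j)_{j\ge1}$ given $\sum_jjV_j=n$. This sum has mean $n$ and
variance $n(W+1)$. For $i\in\{d,d'\}$, Stirling's formula gives
\[
\varepsilon_i:=\frac{i^2\lambda_i}{n(W+1)}=\frac{1+O(1/W)}{\sqrt{2\pi W}}.
\]
Put $\varepsilon=\varepsilon_d+\varepsilon_{d'}$ and
\[
\Lambda(z_d,z_{d'})=\frac1{\sqrt{1-\varepsilon}}\exp\Big\{-
\frac{(\sqrt{\varepsilon_d}\,z_d+\sqrt{\varepsilon_{d'}}\,z_{d'})^2}
{2(1-\varepsilon)}\Big\}.
\]
This function and its gradient are bounded uniformly in $n$. Inverting the
covariance matrix shows that the pair $(Y_i-\lambda_i)/\sqrt{\lambda_i}$,
$i\in\{d,d'\}$, has density $\Lambda(z_d,z_{d'})\varphi(z_d)\varphi(z_{d'})$.

\begin{proof}[Proof of Theorem \ref{thm:rate}]
(i) Write $k_i=\lambda_i+z_i\sqrt{\lambda_i}$. Apply Lemma \ref{lem:poisson}
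once to all indices and once to all indices except $d$ and $d'$. This gives,
uniformly in the integers $k_d,k_{d'}$,
\[
P(\mu_d=k_d,\ \mu_{d'}=k_{d'})=\Pb(V_d=k_d)\,\Pb(V_{d'}=k_{d'})
\big(\Lambda(z_d,z_{d'})+O(e^{-W/2})\big).
\]
For $|z_i|\le\lambda_i^{1/6}$, Stirling's formula gives
$\Pb(V_i=k_i)=\lambda_i^{-1/2}\varphi(z_i)
(1+O((1+|z_i|^3)/\sqrt{\lambda_i}))$. So $V_i$ is within total variation
distance $O(R^{-1/2})$ of a rounded normal variable with mean and variance
$\lambda_i$. Since $\Lambda$ is bounded and Lipschitz, and
$e^{-W/2}\le R^{-1/2}$, the pair $(\mu_d,\mu_{d'})$ is within distance
$O(R^{-1/2})$ of the rounded pair $(Y_d,Y_{d'})$.

For $j\ne d,d'$, the relation $\lambda_j/\lambda_{j-1}=W/j$ gives
$\lambda_j\le R(1-1/(3W))$. By \eqref{dom} and \eqref{tail}, the probability
that one of these $\mu_j$ reaches $R(1-1/(6W))$ is $O(\sqrt We^{-cR/W^2})$. By
\eqref{dom} and Chebyshev's inequality, $\mu_d$ falls below this level with
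probability $O(W^2/R)$. Thus $M_n=\max\{\mu_d,\mu_{d'}\}$ outside an event of
probability $o(R^{-1/2})$, which proves the total variation bound.

The density of $\max\{Y_d,Y_{d'}\}$ is $O(R^{-1/2})$, so the same bound holds
for the Kolmogorov distance without rounding. Finally, $M_n$ lies in an interval
of length $O(\sqrt R)$ with probability at least $1/2$. It therefore has an atom
of mass at least $cR^{-1/2}$, and its Kolmogorov distance from any continuous
law is at least half of this mass.

(ii) We have
\[
\Lambda(z_d,z_{d'})=1+\frac{2-(z_d+z_{d'})^2}{2\sqrt{2\pi W}}
+O\Big(\frac{1+z_d^4+z_{d'}^4}W\Big).
\]
Integrate this against $\varphi(z_d)\varphi(z_{d'})$ over $z_d\le t$,
$z_{d'}\le s$, using $\int_{-\infty}^t(1-z^2)\varphi(z)\,dz=t\varphi(t)$ and
$\int_{-\infty}^tz\varphi(z)\,dz=-\varphi(t)$. By (i),
\[
P(M_n\le R+t\sqrt R)=\Theta(t,s)+O(1/W),\qquad
\Theta(t,s)=\Phi(t)\Phi(s)+\frac{\Psi(t,s)}{2\sqrt{2\pi W}},
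\]
where $s=(t+u')\sqrt{R/\lambda_{d'}}$ and $u'=(R-\lambda_{d'})/\sqrt R$. The
quantity $1-\lambda_{d'}/R$ equals $\vartheta_n/W$ or $\vartheta_n/(d+1)$. Hence
$R/\lambda_{d'}=1+O(1/W)$ and $u'=u_n(1+O(1/W))$. The function
$s\,\partial_s\Theta(t,s)$ is uniformly bounded. So is
$u\,\partial_s\Theta(t,t+u)$ for $u\ge0$, because either $t\le-u/2$ or
$t+u\ge u/2$. Replacing $s$ by $t+u_n$ therefore costs $O(1/W)$, and
\eqref{expansion} follows.

Since $\Psi$ is bounded, the choice $u=u_n$ gives the upper bound in the last
assertion. For the lower bound note that
\[
\Psi(2,s)\ge2\varphi(2)(\Phi(2)-\varphi(2))>0\quad(s\ge2),\qquad
\Psi(-1,s)\le-\Phi(-1)^2\quad(s\ge-1).
\]
The second inequality holds because $\varphi(1)/\Phi(-1)>3/2$ and
$s\varphi(s)/\Phi(s)<1/2$. As $\Phi(t)\Phi(t+u)$ increases with $u$, it suffices
to apply \eqref{expansion} with $t=2$ if $u\le u_n$, and with $t=-1$ if $u>u_n$.
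\end{proof}

\section{Proofs of the corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:ld}]
In both cases we write $x=We^{\xi/W}$. Let $\gamma>1$, and let $V_d$ be Poisson
with mean $R$. By \eqref{dom}, $P(M_n=m)\le2n\Pb(V_d=m)$. The term $j=d$ in
Theorem \ref{thm:main}(i), together with \eqref{bell}, gives
\[
\log P(M_n=m)\ge\log\Pb(V_d=m)+\min_\xi\phi(\xi)-C\log n,
\]
where $\phi(\xi)=\sum_{j\ne d}\lambda_j(e^{j\xi/W}-1)-(n-dm)\xi/W$. This
function is convex, $\phi(0)=0$, $\phi'(0)=d(m-R)/W=O(R)$, and
$\phi''\ge ce^W$ on $[-1,1]$. Hence $\min\phi\ge-CR^2e^{-W}=-o(R)$. Stirling's
formula for $\Pb(V_d=m)$ gives the claim.

Let $\gamma<1$. By Theorem \ref{thm:main}(ii), Proposition \ref{prop:mid} and
\eqref{bell},
\[
\log P(M_n=m)=e^W\min_\xi\phi_n(\xi)+O(\log n),\qquad
\phi_n(\xi)=e^{-W}\log G_m(We^{\xi/W})-\xi-1 .
\]
For fixed $\xi$ and $j=W+t\sqrt W$ with $t$ bounded, we have
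$y_j\sim Re^{\xi-t^2/2}$. Comparison of $e_m$ with its largest term shows that
$R^{-1}\log e_m(Ry)\to\psi(y)$ locally uniformly, where $\psi(y)=y$ for
$y\le\gamma$ and $\psi(y)=\gamma+\gamma\log(y/\gamma)$ otherwise. The terms with
large $|t|$ are controlled by $0\le\log e_m(y_j)\le y_j$. Since
$R\sqrt{2\pi W}\sim e^W$, we obtain
\[
\phi_n(\xi)\to\phi_\infty(\xi)=\frac1{\sqrt{2\pi}}\int_{\Rb}
\psi\big(e^{\xi-t^2/2}\big)\,dt-\xi-1 .
\]
All these functions are convex, and $\phi_\infty$ tends to $+\infty$ at both
ends, so the minima converge. The limiting minimum is negative, since
$\phi_\infty(0)<0$. For $\xi\le\log\gamma$ we have $\phi_\infty'(\xi)=e^\xi-1<0$.
For $\xi=\log\gamma+\chi^2/2$ with $\chi>0$, direct integration gives
\[
\phi_\infty'(\xi)=\frac{2\gamma}{\sqrt{2\pi}}
\Big(\chi+\frac{\Phi(-\chi)}{\varphi(\chi)}\Big)-1,\qquad
\phi_\infty(\xi)=\phi_\infty'(\xi)+\frac{2\gamma\chi^3}{3\sqrt{2\pi}}-\xi .
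\]
Setting the derivative equal to zero and using $e^W\sim n/\log n$ completes the
proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fixed}]
By Proposition \ref{prop:edge} we may use Theorem \ref{thm:main}(iii) with $U$
in place of $U^*$. Put $k_0=4Dm-t_0$. For an admissible pair, \eqref{a} gives
$H=h_0+T+a(k-k_0)$ with $0\le T=o(a)$. Since $L^*(H)=0$ unless
$0\le H\le\ell+3m$, only $k=k_0$ contributes. For this value,
$L^*(H)\sim m\,(h_0+T)!$ uniformly.

Expand $U(k_0,N)$ as a sum over $(\nu_j)_{j>\ell}$. The condition $k=k_0$ reads
$\sum_{\ell<j\le a}\nu_j-\sum_{j>a}\nu_j=t_0$. After we take out the factor in
front of $[z^{t_0}]$ in the statement, each such sequence contributes
\[
\prod_{\ell<j\le a}(m)_{\nu_j}\prod_{j>a}\frac1{\nu_j!}\times
\bigg[\frac{(h_0+T)!}{h_0!}\prod_{\ell<j\le a}\Big(\frac{j!}{a!}\Big)^{\nu_j}
\prod_{j>a}\Big(\frac{a!}{j!}\Big)^{\nu_j}\bigg].
\]
For a fixed sequence $(\nu_{a+i})_{i\in\Zb}$ of finite support, the bracket
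tends to $\eta^T$. It is always at most $((h_0+T)/\ell)^T\le\eta_1^T$, where
$\eta_1\in(\eta,1)$ is fixed. The product in the statement converges at $z=1$
with $\eta_1$ in place of $\eta$, so dominated convergence gives the result.
\end{proof}

\end{document}
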